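\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\rs}{\mathbb R}
\newcommand{\cs}{\mathbb C}
\newcommand{\zs}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Deques and parallel stacks]{Sorting with a deque or two parallel stacks:\\ differential transcendence}
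\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generating functions $S(t)$ and $D(t)$ of permutations that can be sorted by two stacks in parallel, and by a double-ended queue. These counting problems go back to Knuth, Pratt and Tarjan. Functional equations were found by Albert and Bousquet-M\'elou for $S$, and by Elvey Price and Guttmann for $D$. The latter authors asked whether the solutions are differentially algebraic.

We prove that they are not: neither series satisfies any polynomial differential equation. We first remove the two catalytic variables of the problem by an elliptic parametrization. We then turn $N$ times around the dominant singularity of $S$, and show that the resulting branches converge as $N\to\infty$. The limit is governed by a series with small divisors, and its boundary behaviour is incompatible with a differential equation.
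\end{abstract}

\maketitle

\section{Introduction and main results}

A sorting machine receives the integers $1,\ldots,n$ in increasing order, stores them for a while, and releases them in some order. A permutation can be produced in this way if and only if its inverse can be sorted by the same machine. In 1968, Knuth counted the permutations produced by a stack and by an input-restricted queue with two exits, and found in both cases an algebraic generating function~\cite[Sec.~2.2.1]{Knuth}. He asked for the corresponding result for a \emph{deque}, a list in which insertions and deletions are allowed at both ends. Even and Itai, Tarjan and Pratt then studied networks of stacks and queues, one of the simplest being two stacks in parallel~\cite{EI,Tarjan,Pratt}. The theory of permutation classes grew out of these works.

\medskip
\paragraph{\bf Deques and parallel stacks.}
Let
\[
S(t)=1+t+2t^2+6t^3+23t^4+\cdots,\qquad D(t)=1+t+2t^2+6t^3+24t^4+\cdots
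\]
count the permutations sortable by two parallel stacks and by a deque, respectively. After forty years, Albert and Bousquet-M\'elou characterized $S$ by a system of functional equations~\cite{ABM}. It involves the generating function $Q(a,u)$ of quarter plane loops with a weight $a$ on certain corners, itself defined by an equation with two catalytic variables. Elvey Price and Guttmann then proved that
\begin{equation}\label{eq:SD}
S=\frac{(D-1)(D-1-t)}{2t\,(D-1-tD)},
\end{equation}
and estimated both growth rates at $8.2814\ldots$~\cite{EPG}. Elvey Price showed that the two rates are indeed equal~\cite{EP}.

\medskip
\paragraph{\bf The nature of the series.}
A series $F(t)$ is \emph{differentially algebraic}, or D-algebraic, if $P(t,F,F',\ldots,F^{(d)})=0$ for some non-zero polynomial $P$ with complex coefficients. This class contains all algebraic and D-finite series. It also contains the solutions of several hard problems with two catalytic variables, such as the Potts model on planar maps and certain quadrant walks~\cite{BBM,BBR}. Whether $S$ and $D$ belong to it is listed as an open question in~\cite[Sec.~1]{EPG}. We answer it.

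\begin{Theorem}\label{thm:main}
The generating function of permutations sortable by two stacks in parallel is not D-algebraic. Neither is the generating function of permutations sortable by a deque.
\end{Theorem}

Since D-algebraic Laurent series form a field, \eqref{eq:SD} reduces the second statement to the first. For $S$ we prove more, by allowing analytic coefficients.

\begin{Theorem}\label{thm:local}
Let $\rho$ be the radius of convergence of $S$. Then $S(\rho)$ is finite. Let $d\ge0$, and let $P(t,y_0,\ldots,y_d)$ be a non-zero polynomial in $y_1,\ldots,y_d$ whose coefficients are holomorphic functions of $(t,y_0)$ near $(\rho,S(\rho))$. Then $P(t,S,\ldots,S^{(d)})$ does not vanish identically on any interval $(\rho-\eps,\rho)$.
\end{Theorem}

\begin{Remark}
Many quadrant models are known to have a generating function that is not D-algebraic, in the catalytic variables~\cite{DHRS} or in the length variable~\cite{DH}. These results rely on the Galois theory of difference equations, and the catalytic variables are kept free. They do not apply here, because $S$ is obtained by setting both catalytic variables to $0$ and then solving an implicit equation. For permutation classes with finitely many forbidden patterns, non-D-finiteness results are proved in~\cite{GP,ZJ}, and some classes are conjectured in~\cite{AHPSV} to have a series that is not D-algebraic.
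\end{Remark}

\paragraph{\bf The method.}
Our plan has points in common with the solution of the $3$-state Potts model on triangulations by Bousquet-M\'elou and Notarantonio~\cite{BMN}. They trade an equation with two catalytic variables for a system with none, solve it for auxiliary quantities rather than for the series of interest, and express everything on an elliptic curve. They then follow the singularities as a parameter varies, with the help of a composition equation with non-negative coefficients. We borrow from them the use of such a composition equation. Here the system is transcendental, and the parameter, which is the corner weight, is tied to the unknown series.

Several tools come from elsewhere. The elliptic uniformization of quadrant kernels is classical~\cite{FIM,Raschel}, and the adaptation of Tutte's invariants to walks is due to Bernardi, Bousquet-M\'elou and Raschel~\cite{BBR}. Elvey Price, Nessmann and Raschel used a modular transformation to reach the critical point of quadrant models~\cite{ENR}. Raschel predicted the critical curve and exponent of $Q$, as reported in~\cite{ABM,EPG}. Finally, we study a series with small divisors on a union of cones above a Diophantine set, in the spirit of the work of Marmi and Sauzin on monogenic functions~\cite{MS}. The step that we add is a passage to the limit along the monodromy of $S$, which creates these small divisors and preserves differential equations.

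\medskip
\noindent{\bf Outline of the paper.}
Section~\ref{sec:prelim} collects formulas on elliptic functions and a lemma on differential equations. In Section~\ref{sec:eq} we recall the equations of~\cite{ABM} and deduce from them that $S$ reaches the boundary of an explicit domain. Section~\ref{sec:solve} eliminates the catalytic variables. Section~\ref{sec:sing} analyses the branches of $S$ near the boundary point and proves Theorem~\ref{thm:local}. We use neither computer calculations nor the conjectures of~\cite{ABM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic functions}
The following facts can be found in~\cite[Chap.~20 and~22]{DLMF}. Let $0<k<1$, let $K,K'$ be the associated complete elliptic integrals, and let $\sn,\cn,\dn$ be Jacobi's functions of modulus $k$. The function $\sn$ is odd, it is real on $\rs$, and its poles lie on the lines $\Im\omega\in(2\zs+1)K'$. We have
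\[
\sn(\omega+2K)=-\sn\omega,\qquad k\sn(\omega\pm iK')\sn\omega=1,\qquad \sn'(0)=1,
\]
\begin{equation}\label{eq:add}
\begin{aligned}
\sn(\omega+\alpha)+\sn(\omega-\alpha)&=\frac{2\sn\omega\cn\alpha\dn\alpha}{1-k^2\sn^2\omega\sn^2\alpha},\\
\sn(\omega+\alpha)\sn(\omega-\alpha)&=\frac{\sn^2\omega-\sn^2\alpha}{1-k^2\sn^2\omega\sn^2\alpha},
\end{aligned}
\end{equation}
and, for $\omega$ real,
\begin{equation}\label{eq:fourier}
k^2\sn^2\omega=\text{const}-\frac{\pi^2}{K^2}\sum_{n\ge1}\frac{n\cos(n\pi\omega/K)}{\sinh(n\pi K'/K)}.
\end{equation}
As $\beta$ runs over $(0,K')$, the number $-i\sn(i\beta)$ increases from $0$ to $+\infty$, and $\cn(i\beta)\dn(i\beta)$ is positive. Write
\begin{equation}\label{eq:thetaL}
\theta=\pi\beta/K',\qquad L=2\pi K/K',\qquad q=e^{-L}.
\end{equation}
Then $q^{1/2}$ is the nome of the complementary modulus, and $q\to0$ as $k\to1$. Jacobi's imaginary transformation and the product formulas for theta functions give
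\begin{equation}\label{eq:prod1}
k=\prod_{n\ge1}\left(\frac{1-q^{n-1/2}}{1+q^{n-1/2}}\right)^4,\qquad
\sqrt k\,K'=\frac\pi2\prod_{n\ge1}(1-q^n)^2(1-q^{2n-1})^2,
\end{equation}
\begin{equation}\label{eq:prod2}
\frac{-1}{k\sn^2(i\beta)}=\cot^2\frac\theta2\ \prod_{n\ge1}\left(\frac{1+2q^n\cos\theta+q^{2n}}{1-2q^n\cos\theta+q^{2n}}\right)^2.
\end{equation}
Changing the sign of $q^{1/2}$ replaces $k$ by $1/k$. Hence $\kappa:=k+1/k$ is a holomorphic function of $q$ near $0$, and $\kappa=2+64q+O(q^2)$.

\subsection{Differential equations and boundary values}
Let $\cB\subset\cs^2$ be an open bidisc, and $f$ a holomorphic function whose graph lies in $\cB$. We say that $f$ \emph{satisfies an equation over $\cB$} if $P(\theta,f,f',\ldots,f^{(d)})=0$, where $P(\theta,y_0,\ldots,y_d)$ is a non-zero polynomial in $y_1,\ldots,y_d$ with coefficients holomorphic in $(\theta,y_0)\in\cB$.

We need the uniqueness theorem of F.~and M.~Riesz and Privalov~\cite[Chap.~10]{Duren}, in the following form. \emph{Let $\Omega$ be a Jordan domain with rectifiable boundary. A function holomorphic in $\Omega$, continuous on $\overline\Omega$, and zero on a subset of $\partial\Omega$ of positive length, is identically zero.} We combine it with the classical separant of differential algebra.

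\begin{Lemma}[\bf Crossing the boundary]\label{lem:cross}
Let $\Omega$ be a Jordan domain with rectifiable boundary. Let $E\subset\rs\cap\partial\Omega$ have positive measure, and assume that $e+i\tau\in\Omega$ for each $e\in E$ and all small $\tau>0$. Let $f$ be holomorphic in $\Omega$. Assume that $f$ and all its derivatives extend continuously to $\overline\Omega$, and that the graph of $f$ over $\overline\Omega$ lies in $\cB$.

If $f$ satisfies an equation over $\cB$, then there exist $e\in E$ and a function $g$, holomorphic near $e$, such that $g(e+i\tau)=f(e+i\tau)$ for all small $\tau\ge0$.
\end{Lemma}

\begin{proof}
We can choose the equation so that $\partial P/\partial y_d$ does not vanish identically along $f$. Indeed, take $d$ minimal. If $d\ge1$, it suffices to take the degree in $y_d$ minimal as well. If $d=0$, the derivatives $\partial_{y_0}^jP$ cannot all vanish on the graph of $f$, since $P\ne0$. We then replace $P$ by the one that precedes the first non-vanishing derivative.

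The function $(\partial P/\partial y_d)(\theta,f,\ldots,f^{(d)})$ is holomorphic in $\Omega$ and continuous on $\overline\Omega$. By the uniqueness theorem, it is non-zero at some $e\in E$. Near $(e,f(e),\ldots,f^{(d)}(e))$, the equation $P=0$ is thus equivalent to $y_d=R(\theta,y_0,\ldots,y_{d-1})$ with $R$ holomorphic. If $d=0$, take $g=R$. Otherwise, let $g$ be the holomorphic solution of this differential equation such that $g^{(j)}(e)=f^{(j)}(e)$ for $j<d$. On a short segment $[e,e+i\tau_0]$, the functions $f$ and $g$ solve the same initial value problem, so they coincide.
\end{proof}

\section{Functional equations}\label{sec:eq}

\subsection{Two catalytic variables}
Let $\cQ(a,u;x,y)$ count walks with steps N, S, E, W that start at the origin and stay in the first quadrant. The variable $u$ records the length, $a$ the number of factors NW or ES, and $x,y$ the endpoint. Let $Q(a,u)=\cQ(a,\sqrt u;0,0)$. We write $\bar x=1/x$ and $\bar y=1/y$. The next statement is~\cite[Thm.~7 and Cor.~9]{ABM}.

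\begin{Proposition}[Albert and Bousquet-M\'elou]\label{prop:ABM}
The series $\cQ(x,y)\equiv\cQ(a,u;x,y)$ is characterized by
\begin{multline*}
\big(1-u(x+\bar x+y+\bar y)-u^2(a-1)(x\bar y+\bar xy)\big)\cQ(x,y)\\
=1-u\bar y\big(1+ux(a-1)\big)\cQ(x,0)-u\bar x\big(1+uy(a-1)\big)\cQ(0,y).
\end{multline*}
There is a series $C(b,v)=\sum_{n\ge1}\sum_{j=0}^nc_{n,j}b^jv^n$, with $c_{n,j}\ge0$, such that
\[
Q=1+2C\Big(1-\frac{1-a}Q,\,uQ^2\Big),\qquad S=1+C\Big(1-\frac1S,\,tS^2\Big).
\]
Moreover $S=1/(1-\sigma)$, where $\sigma(t)=t+t^2+3t^3+\cdots$ has non-negative coefficients, and
\[
Q\Big(-\sigma,\frac t{(1+\sigma)^2}\Big)=\frac{1+\sigma}{1-\sigma}.
\]
\end{Proposition}

The series $C$ counts connected arch systems, and $\sigma$ counts primitive sortable permutations. Each permutation of size $n$ is produced by a word of length $2n$ on four letters, so $\rho>0$.

We change variables by setting
\[
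\Psi(x,y)=\frac1{1+s}\,\cQ\Big(-s,\frac w{1+s};x,y\Big),\qquad \Phi(w,s)=\Psi(0,0).
\]
The first equation of the proposition becomes
\begin{equation}\label{eq:Psi}
\cK\,\Psi(x,y)=1-w\bar y(1-wx)\Psi(x,0)-w\bar x(1-wy)\Psi(0,y),
\end{equation}
with kernel
\[
\cK=1+s-w(x+\bar x+y+\bar y)+w^2(x\bar y+\bar xy).
\]
The last one becomes
\begin{equation}\label{eq:SPhi}
\Phi\big(\sqrt t,\sigma(t)\big)=S(t)=\frac1{1-\sigma(t)}.
\end{equation}
Some steps now have a negative weight, so we control $\Psi$ by an operator argument. Let
\[
\delta(w,s)=1+s-4w+2w^2,\qquad
\cO=\{(w,s)\in\rs^2:\ |w|<1/2,\ \delta(|w|,s)>0\}.
\]

\begin{Lemma}[\bf A domain of analyticity]\label{lem:toeplitz}
For $(w,s)\in\cO$, Equation~\eqref{eq:Psi} has a unique solution $\Psi$ in the Hardy space $H^2$ of the unit bidisc. It is symmetric in $x$ and $y$. Its value $\Phi(w,s)$ at the origin is real analytic on $\cO$, and is given near $(0,0)$ by the above series.
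\end{Lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection from $L^2$ of the torus onto $H^2$. Equation~\eqref{eq:Psi} says that $\Pi(\cK\Psi)=1$. For $x=e^{i(\varphi+\psi)}$ and $y=e^{i(\varphi-\psi)}$, and with $c=|\cos\psi|$,
\begin{align*}
\cK&=1+s-2w^2-4w\cos\varphi\cos\psi+4w^2c^2\\
&\ge1+s-2w^2-4|w|c+4w^2c^2\ \ge\ \delta(|w|,s),
\end{align*}
where the last step uses $|w|<1/2$. The operator $\Psi\mapsto\Pi(\cK\Psi)$ is therefore self-adjoint and bounded below by a positive constant. It is invertible, and its inverse is analytic in $(w,s)$. Near $(0,0)$ the Neumann series of the inverse gives the formal solution of~\eqref{eq:Psi}. The symmetry follows from uniqueness.
\end{proof}

\subsection{A positive composition equation}
Define
\[
G(t,U)=C\Big(\frac U{1+U},\,t(1+U)^2\Big)=\sum_{n,j}c_{n,j}\,t^nU^j(1+U)^{2n-j}.
\]
This series has non-negative coefficients, and Proposition~\ref{prop:ABM} gives
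\begin{equation}\label{eq:G}
S-1=G(t,S-1),\qquad (1+s)\Phi=1+2G(w^2,\Phi-1).
\end{equation}
The first equation is of the type studied in~\cite[Prop.~14]{BMN}. As explained there, a singularity arises either because $G_U$ reaches $1$, or because the solution reaches the boundary of the domain of $G$. The second equation in~\eqref{eq:G} keeps $G_U$ away from $1$, and this leads to the following result.

\begin{Proposition}\label{prop:path}
There exists $t_c\in(0,1/4)$, with $t_c\le\rho$, such that $(\sqrt t,\sigma(t))$ lies in $\cO$ and satisfies~\eqref{eq:SPhi} for $0\le t<t_c$, while
\[
\sigma(t_c)\le1/3,\qquad\delta\big(\sqrt{t_c},\sigma(t_c)\big)=0.
\]
\end{Proposition}

\begin{proof}
Let $t_c$ be the largest number in $(0,\rho]$ such that $(\sqrt t,\sigma(t))\in\cO$ for all $t\in[0,t_c)$. By analytic continuation, \eqref{eq:SPhi} holds on this interval. If $t<t'<\rho$, then $G$ converges at $(t',S(t')-1)$. Hence $G_U(t,S(t)-1)$ is analytic on $[0,\rho)$.

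Differentiate the second equation of~\eqref{eq:G} with respect to $s$, and then substitute $w=\sqrt t$ and $s=\sigma(t)$. This gives
\[
\big(1+\sigma-2G_U(t,S-1)\big)\,\Phi_s(\sqrt t,\sigma)=-S,
\]
first near $t=0$, and then on $[0,t_c)$. The first factor equals $1$ at $t=0$ and cannot vanish. So on $[0,t_c)$ we have
\[
G_U(t,S-1)<\frac{1+\sigma}2,\qquad \Phi_s(\sqrt t,\sigma)<0.
\]
Term by term, $(1+U)G_U\ge2G$ for $t,U\ge0$. Thus $2\sigma=2(S-1)/S\le G_U<(1+\sigma)/2$, that is, $\sigma<1/3$. Since $\delta(1/2,1/3)<0$, it follows that $t_c<1/4$.

Suppose that $\delta(\sqrt{t_c},\sigma(t_c))>0$. Then this point lies in $\cO$, which forces $t_c=\rho$. At this point, the $s$-derivative of $\Phi(w,s)-1/(1-s)$ is at most $-1$. By the implicit function theorem, $\sigma$ and $S$ extend analytically through $\rho$. This contradicts Pringsheim's theorem.
\end{proof}

\section{Derivation of the series $\Phi$}\label{sec:solve}

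Throughout this section we take
\begin{equation}\label{eq:triangle}
w>0,\qquad r>0,\qquad 2w+r<1,\qquad s=2w^2-r^2.
\end{equation}
Then $\delta(w,s)=(1-2w)^2-r^2>0$, so that $(w,s)\in\cO$.

\subsection{Elliptic parametrization}
Define $\kappa$ by
\begin{equation}\label{eq:kappa}
1+\kappa r+r^2=\Big(\frac{1-r^2}{2w}\Big)^2.
\end{equation}
The condition $2w+r<1$ means that $\kappa>2$. So there is a unique $k\in(0,1)$ with $k+1/k=\kappa$, and then a unique $\beta\in(0,K')$ with $k\sn^2(i\beta)=-1/r$.

\begin{Proposition}\label{prop:Phi}
Under the conditions~\eqref{eq:triangle},
\[
w\big(\Phi(w,s)-1\big)=\frac12\Big(\frac rk\Big)^{3/2}\frac{\pi^3}{K^3}\sum_{n\ge1}n^2\,\frac{\tanh(n\pi\beta/2K)}{\sinh(n\pi K'/K)}.
\]
\end{Proposition}

\begin{proof}
Set
\[
X(\omega)=k\sn\omega\,\sn(\omega-i\beta),\qquad Y(\omega)=X(-\omega),\qquad Z(\omega)=k\sn^2\omega.
\]
By~\eqref{eq:kappa}, the square of $\cn(i\beta)\dn(i\beta)$ is $(1+\frac1{kr})(1+\frac kr)=\big(\frac{1-r^2}{2wr}\big)^2$. Hence~\eqref{eq:add} gives
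\[
w(X+Y)=\frac{(1-r^2)Z}{r+Z},\qquad XY=\frac{Z(1+rZ)}{r+Z},\qquad XY-w(X+Y)=rZ.
\]
Now
\[
xy\,\cK=(1-r^2)xy-w(x+y)\big(1+xy-w(x+y)\big),
\]
and this polynomial vanishes at $(x,y)=(X,Y)$.

Consider the strip $|\Im\omega-\beta/2|<K'/2$. It contains $\rs$, and $X$ has no pole in its closure, because $\beta<K'$. On its boundary,
\[
\overline{X(\omega)}=X(\bar\omega+i\beta)=X(\omega\mp iK')=1/X(\omega).
\]
As $X$ has period $2K$, the maximum principle gives $|X|<1$ in the strip.

Let $R(x)=wx\big((1-wx)\Psi(x,0)-1\big)$, which is holomorphic for $|x|<1$. Equation~\eqref{eq:Psi} reads
\[
xy\,\cK\,\Psi(x,y)=xy-w(x+y)-R(x)-R(y).
\]
The function $f(\omega)=R(X(\omega))$ is holomorphic in the strip. For real $\omega$ we may substitute $(X,Y)$ for $(x,y)$, and we obtain
\begin{equation}\label{eq:ff}
f(\omega)+f(-\omega)=rk\sn^2\omega.
\end{equation}
Like $X$, the function $f$ is invariant under $\omega\mapsto\omega+2K$ and $\omega\mapsto i\beta-\omega$. Thus $f(\omega)=\sum_{n\ge0}f_n\cos\big(n\pi(\omega-i\beta/2)/K\big)$ in the strip. Comparing~\eqref{eq:ff} with~\eqref{eq:fourier} gives, for $n\ge1$,
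\[
2f_n\cosh\frac{n\pi\beta}{2K}=-\frac{r\pi^2}{kK^2}\,\frac n{\sinh(n\pi K'/K)}.
\]
Consequently,
\[
f'(0)=i\sum_{n\ge1}f_n\frac{n\pi}K\sinh\frac{n\pi\beta}{2K}
=-\frac{ir\pi^3}{2kK^3}\sum_{n\ge1}n^2\,\frac{\tanh(n\pi\beta/2K)}{\sinh(n\pi K'/K)}.
\]
On the other hand, $X(0)=0$, $X'(0)=-i\sqrt{k/r}$ and $R'(0)=w(\Phi-1)$. The result follows.
\end{proof}

\subsection{Modular transformation}
We now use the parameters $\theta,L,q$ of~\eqref{eq:thetaL}. Equations~\eqref{eq:prod2} and~\eqref{eq:kappa} express $r$, $w$ and $s$ as functions of $(\theta,q)$:
\begin{equation}\label{eq:rw}
r=\cot^2\frac\theta2\,\big(1+8q\cos\theta+O(q^2)\big),\qquad
w=\frac{1-r}2\Big(1+\frac{(\kappa-2)r}{(1+r)^2}\Big)^{-1/2},
\end{equation}
and $s=2w^2-r^2$. Define also, using~\eqref{eq:prod1},
\[
\Lambda=\frac12\Big(\frac{\pi\sqrt r}{\sqrt k\,K'}\Big)^3=4r^{3/2}\prod_{n\ge1}(1-q^n)^{-6}(1-q^{2n-1})^{-6}.
\]
All these functions are holomorphic near $(\theta_0,0)$, for any $\theta_0\in(\pi/2,\pi)$. Moreover,
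\begin{equation}\label{eq:chart}
(\theta,q)\longmapsto\Big(w^2,\frac1{1-s}\Big)\quad\text{is biholomorphic near }(\theta_0,0).
\end{equation}
Indeed, the maps $(\theta,q)\mapsto(r,\kappa)\mapsto(r,w)\mapsto(w^2,s)$ all have non-zero Jacobian there, and $s\ne1$.

Let
\[
\phi(v)=\frac{v^2\tanh(\theta v/2)}{\sinh\pi v},\qquad I(\theta)=\int_0^\infty\phi(v)\,dv.
\]
The function $I$ is holomorphic for $\Re\theta>0$. The right-hand side of Proposition~\ref{prop:Phi} equals $\Lambda\,\frac{2\pi}L\sum_{n\ge1}\phi(2\pi n/L)$. Since $\phi$ is an even Schwartz function with $\phi(0)=0$, Poisson's summation formula gives
\begin{equation}\label{eq:poisson}
w(\Phi-1)=\Lambda\,\big(I(\theta)+H(\theta,L)\big),\qquad
H(\theta,L):=\sum_{j\ge1}\int_{\rs}\phi(v)e^{ijLv}\,dv.
\end{equation}

\section{Singular analysis}\label{sec:sing}

\subsection{The critical point}
Let $t$ increase to $t_c$, and take $w=\sqrt t$ and $s=\sigma(t)$. By Proposition~\ref{prop:path}, the difference $2w^2-s$ tends to $(1-2\sqrt{t_c})^2>0$. So for $t$ close to $t_c$, the conditions~\eqref{eq:triangle} hold with $r=\sqrt{2t-\sigma(t)}$, and $r$ tends to $r_c:=1-2\sqrt{t_c}$. Note that
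\begin{equation}\label{eq:mono}
(r/w)^2=2-\sigma(t)/t\quad\text{is a decreasing function of $t$, smaller than $1$.}
\end{equation}
In particular $r_c<\sqrt{t_c}$, that is, $r_c<1/3$.

Let $(\theta(t),q(t))$ be the corresponding parameters. We call this curve the \emph{real branch}. By~\eqref{eq:kappa} we have $\kappa\to2$, so that $q(t)\to0$. By~\eqref{eq:prod2}, $\theta(t)$ tends to the number $\theta_c$ defined by
\[
\cot^2(\theta_c/2)=r_c,\qquad 2\pi/3<\theta_c<\pi.
\]
Combining~\eqref{eq:SPhi} and~\eqref{eq:poisson}, we see that the real branch satisfies
\begin{equation}\label{eq:main}
\cA(\theta,q)=H(\theta,L),\qquad\text{where}\quad\cA(\theta,q):=\frac{ws}{(1-s)\Lambda}-I(\theta).
\end{equation}
The function $\cA$ is holomorphic near $(\theta_c,0)$. Equation~\eqref{eq:main} has no catalytic variable, and it is the object of the rest of the proof.

Write $\nu=\pi/\theta$. Fix $\eta$ with $1<\eta<\pi/\theta_c$, and note that $\pi/\theta_c<3/2$. Fix a small open disc $V$ centred at $\theta_c$ such that, on $\overline V$, we have $\Re\nu-|\Im\nu|>\eta$, and the functions $\tan(\theta/2)$, $\tan\theta$ and $1/\sin\pi\nu$ are finite. Let
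\[
\Sigma=\{L:\ \Re L>1,\ |\Im L|<\Re L\}.
\]
For $\theta\in V$ and $L\in\Sigma$ we have $|e^{-\nu L}|\le|q|^\eta$, where as always $q=e^{-L}$.

\begin{Lemma}[\bf The function $\boldsymbol H$]\label{lem:H}
The function $H$ extends holomorphically to $V\times\Sigma$, and uniformly on this set,
\begin{equation}\label{eq:Hest}
H(\theta,L)=-2q\tan(\theta/2)+O(|q|^\eta).
\end{equation}
If moreover $\theta$ is not real, then $H(\theta,L)=H_1(\theta,q)+H_2(\theta,e^{-\nu L})$, where
\[
H_1(\theta,q)=2\sum_{j\ge1}(-1)^jj^2\tan\frac{j\theta}2\ \frac{q^j}{1-q^j},\qquad
H_2(\theta,p)=-4\nu^3\sum_{\substack{m\ge1\\ m\text{ odd}}}\frac{m^2}{\sin m\pi\nu}\ \frac{p^m}{1-p^m}.
\]
\end{Lemma}

\begin{proof}
In the upper half-plane, the poles of $\phi$ are the points $ij$ with $j\ge1$, and $im\nu$ with $m\ge1$ odd. At any fixed distance from the poles, $\phi(v)=O(|v|^2e^{-\pi|\Re v|})$. Let $\Gamma_h$ be the curve $\Im v=h+|\Re v|$, oriented from left to right. For $L\in\Sigma$ and $v$ on or above $\Gamma_h$, we have $|e^{iLv}|\le|q|^h$.

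For real $\theta$ and $L$, move each integral in~\eqref{eq:poisson} from $\rs$ to $\Gamma_{1/2}$, and sum over $j$:
\[
H(\theta,L)=\int_{\Gamma_{1/2}}\frac{\phi(v)}{e^{-iLv}-1}\,dv.
\]
This integral is holomorphic on $V\times\Sigma$. The only pole between $\Gamma_{1/2}$ and $\Gamma_\eta$ is $v=i$. It contributes $-2\tan(\theta/2)\,q/(1-q)$, and the integral over $\Gamma_\eta$ is $O(|q|^\eta)$. This proves~\eqref{eq:Hest}.

If $\theta$ is not real, all poles are simple. Close $\Gamma_{1/2}$ by horizontal segments of height tending to infinity, at distance at least $1/10$ from the poles. On these segments $|e^{iLv}|\le e^{-(\Re L-|\Im L|)\Im v}$, so their contribution tends to $0$. The residues at the points $ij$ give $H_1$, and those at the points $im\nu$ give $H_2$.
\end{proof}

Observe that
\begin{equation}\label{eq:trig}
|\tan(j\theta/2)|\le\coth(j|\Im\theta|/2),\qquad|\sin m\pi\nu|\ge\sinh(m\pi|\Im\nu|).
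\end{equation}
Hence $H_1$ and $H_2$ are holomorphic when $\theta\in V$ is not real and the second argument lies in the unit disc. Taken separately, each has a dense set of poles for real $\theta$. These poles cancel in $H$.

\begin{Lemma}[\bf Non-degeneracy]\label{lem:lin}
There exist non-zero real numbers $A_1,A_2$ such that
\[
\cA(\theta,q)+2q\tan(\theta/2)=A_1(\theta-\theta_c)+A_2q+O(|\theta-\theta_c|^2+|q|^2).
\]
Let
\[
z\equiv z(\theta):=-A_1(\theta-\theta_c)/A_2.
\]
Then $q/z\to1$ along the real branch as $t\to t_c$.
\end{Lemma}

\begin{proof}
Letting $t\to t_c$ in~\eqref{eq:main} gives $\cA(\theta_c,0)=0$. So the expansion holds with real $A_1,A_2$, and we must show that they are non-zero. Write $\gamma=-\cos\theta$, which lies in $(1/2,1)$ for real $\theta$ near $\theta_c$. At $q=0$,
\[
r=\frac{1-\gamma}{1+\gamma},\qquad w=\frac\gamma{1+\gamma},\qquad 1-s=\frac2{(1+\gamma)^2},\qquad\Lambda=4r^{3/2}.
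\]
Therefore
\begin{equation}\label{eq:A0}
\frac{\cA(\theta,0)}\theta=\frac{\gamma(\gamma^2+2\gamma-1)}{8(1-\gamma)}\cdot\frac{\tan(\theta/2)}\theta-\frac{I(\theta)}\theta.
\end{equation}
The first term is a product of two positive functions of $\theta$ with positive derivatives. The function $I(\theta)/\theta$ is decreasing, because $\tanh(x)/x$ decreases for $x>0$. Hence $A_1>0$. By~\eqref{eq:main} and~\eqref{eq:Hest}, the real branch thus satisfies
\begin{equation}\label{eq:tangent}
\theta-\theta_c=-(A_2/A_1)\,q+o(q).
\end{equation}

Next, \eqref{eq:rw} and $\kappa=2+64q+O(q^2)$ give, at $q=0$,
\[
\partial_q\log r=-8\gamma,\qquad
\partial_q\log w=\frac{8\gamma r}{1-r}-\frac{32r}{(1+r)^2}=4(1-\gamma)-8(1-\gamma^2).
\]
Thus $\partial_q\log(r/w)=4(1+\gamma)(1-2\gamma)<0$. If $A_2$ were $0$, then~\eqref{eq:tangent} would imply that, for $t$ just below $t_c$, the ratio $r/w$ is smaller than its limit at $t_c$. This contradicts~\eqref{eq:mono}. So $A_2\ne0$, and the last claim follows from~\eqref{eq:tangent}.
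\end{proof}

\begin{Remark}
The following check is not used in the proof. The estimate $8.2814$ of~\cite{EPG} for $1/t_c$ gives $\theta_c\simeq2.1324$. For this value, the two terms of $\cA(\theta_c,0)$ both equal $0.0899\ldots$, and $\pi/\theta_c\simeq1.473$ is the exponent observed in~\cite{EPG}.
\end{Remark}

\subsection{Turning around the singularity}
Let $\Delta_z$ be the disc $|q-z|\le|z|/2$. We will use Rouch\'e's theorem three times, in the following form. If $F$ is holomorphic near $\Delta_z$ and
\begin{equation}\label{eq:rouche}
F(q)=A_2(q-z)+O(|z|^\eta)\qquad\text{on }\Delta_z,
\end{equation}
and if $|z|$ is small enough in terms of the implied constant, then $F$ has exactly one zero in $\Delta_z$. This zero is simple and interior. If $F$ and $z$ depend continuously or holomorphically on a parameter, so does the zero.

For $\ell_0$ large, let
\[
\cW=\{\ell:\ \Re\ell>\ell_0,\ |\Im\ell|<\tfrac12\Re\ell\}.
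\]
For $\ell\in\cW$, define $\theta$ by $z(\theta)=e^{-\ell}$. For $q\in\Delta_z$, put $L=\ell-\Log(q/z)$, with the principal logarithm. Then $L\in\Sigma$ and $e^{-L}=q$. By Lemmas~\ref{lem:H} and~\ref{lem:lin}, the function $\cA(\theta,q)-H(\theta,L)$ satisfies~\eqref{eq:rouche}. Its zero $\hat q(\ell)$ is holomorphic in $\cW$. By Lemma~\ref{lem:lin} and uniqueness of the zero, the real branch satisfies
\begin{equation}\label{eq:realhat}
q(t)=\hat q\big(-\log z(\theta(t))\big)\qquad\text{for $t$ close to $t_c$.}
\end{equation}
Adding $2\pi iN$ to $\ell$ amounts to turning $N$ times around $\theta_c$. Fix a holomorphic determination $\ell(\theta)$ of $-\log z(\theta)$ for $\Im\theta>0$. Its imaginary part is bounded. For $\eps_0>0$ small, consider the sector
\[
\cS=\{\theta:\ |\theta-\theta_c|<\min(\eps_0,\,2\Im\theta)\}.
\]

\begin{Lemma}[\bf The limit of the branches]\label{lem:limit}
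If $\eps_0$ is small enough, there exist holomorphic functions $q_0,q_1,\ldots$ and $q_\infty$ on $\cS$, whose values at $\theta$ lie in $\Delta_{z(\theta)}$, such that:
\begin{enumerate}
\item for each $N\ge0$, we have $q_N(\theta)=\hat q(\ell(\theta)+2\pi iN)$ when $\theta\in\cS$ is close enough to $\theta_c$;
\item $q_N\to q_\infty$ locally uniformly on $\cS$;
\item $q_\infty(\theta)$ is the unique zero in $\Delta_{z(\theta)}$ of $F_\infty(\theta,q):=\cA(\theta,q)-H_1(\theta,q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\theta\in\cS$ and $q\in\Delta_z$, put $L=\ell(\theta)-\Log(q/z)$, which lies in $\Sigma$. Define
\[
F_N(\theta,q)=F_\infty(\theta,q)-H_2(\theta,p_N),\qquad p_N=e^{-\nu(L+2\pi iN)}.
\]
Since $\Im\theta>0$ we have $\Im\nu<0$, and
\[
|p_N|\le|q|^\eta e^{-2\pi N|\Im\nu|}.
\]
On $\cS$, both $\Im\theta$ and $|\Im\nu|$ are of the order of $|z|$. By~\eqref{eq:trig}, the numbers $\tan(j\theta/2)$ and $1/\sin m\pi\nu$ are $O(1/|z|)$, uniformly in $j$ and $m$. They are bounded for $j\le2$ and $m=1$, by the choice of $V$. It follows that
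\[
H_1(\theta,q)=-2q\tan(\theta/2)+O(|z|^2),\qquad
H_2(\theta,p_N)=O\big(|z|^\eta e^{-2\pi N|\Im\nu|}\big),
\]
uniformly in $N\ge0$. So $F_\infty$ and all the $F_N$ satisfy~\eqref{eq:rouche}, with the same constant. Let $q_\infty$ and $q_N$ be their zeros.

Fix $N$. When $\theta$ is close enough to $\theta_c$, we have $\ell(\theta)+2\pi iN\in\cW$. Lemma~\ref{lem:H} then gives $F_N=\cA(\theta,q)-H(\theta,L+2\pi iN)$, and this proves~(1). Now fix $\theta$. Then $F_N\to F_\infty$ uniformly on $\Delta_z$, so $q_N(\theta)\to q_\infty(\theta)$ by Hurwitz's theorem. The functions $q_N$ are uniformly bounded, so the convergence is locally uniform.
\end{proof}

\subsection{Boundary behaviour of the limit}
The series $H_2$ has disappeared in the limit, and nothing cancels the poles of $H_1$ any more. We show that $q_\infty$ is smooth up to many real points, but cannot be continued through any of them.

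Let $\eps>0$ be small and $J=[\theta_c+\eps,\theta_c+2\eps]\subset(0,\pi)$. Define the compact set
\[
E=\Big\{e\in J:\ \Big|e-\frac{\pi m}j\Big|\ge\frac\eps{12j^3}\ \text{ for all }j\ge1,\ m\in\zs\Big\}.
\]
Only the conditions with $0\le m\le j$ matter. Hence $J\setminus E$ has measure at most $\frac\eps6\sum_{j\ge1}(j+1)/j^3<\eps/2$, and $E$ has positive measure. Let
\[
\Omega=\{\xi+i\tau:\ \theta_c+\eps<\xi<\theta_c+2\eps,\ \ \dist(\xi,E)<\tau<3\eps\}.
\]
The lower boundary of $\Omega$ is a Lipschitz graph containing $E$, so $\Omega$ is a Jordan domain with rectifiable boundary. Let $E'$ be $E$ minus the endpoints of $J$. Then $\Omega$ and $E'$ satisfy the assumptions of Lemma~\ref{lem:cross}. For $\eps$ small, the point $\theta_c+\frac32\eps+2i\eps$ lies in $\Omega\cap\cS$.

\begin{Lemma}[\bf Smoothness]\label{lem:smooth}
If $\eps$ is small enough, then for each $\theta\in\overline\Omega$ the function $F_\infty(\theta,\cdot)$ has a unique zero $f(\theta)$ in $\Delta_{z(\theta)}$. The function $f$ is holomorphic in $\Omega$ and equals $q_\infty$ on $\Omega\cap\cS$. It is continuous on $\overline\Omega$, and all its derivatives extend continuously to $\overline\Omega$.
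\end{Lemma}

\begin{proof}
Let $\theta=\xi+i\tau\in\overline\Omega$, and let $e$ be a point of $E$ nearest to $\xi$. For any real $\alpha$ we have $|\theta-e|\le\sqrt2\,\tau\le\sqrt2\,|\theta-\alpha|$, and hence $|e-\alpha|\le3|\theta-\alpha|$. Thus $|\theta-\pi m/j|\ge\eps/(36j^3)$ for all $j$ and $m$. This implies
\[
\tan(j\theta/2)=O(j^2/\eps)\qquad\text{on }\overline\Omega,
\]
with an absolute constant.

The derivatives of $\tan$ are polynomials in $\tan$. So the series $H_1$, and every series obtained from it by termwise differentiation, converges normally on $\overline\Omega\times\{|q|\le1/2\}$. Moreover, $|z|$ is of the order of $\eps$ on $\overline\Omega$. For $q\in\Delta_z$, the terms $j\ge3$ of $H_1$ therefore add up to $O(\eps^2)$. Hence $F_\infty$ satisfies~\eqref{eq:rouche} with a constant independent of $\eps$, and this gives the zero $f$ and its continuity.

By implicit differentiation, each derivative of $f$ is a polynomial in the partial derivatives of $F_\infty$, evaluated at $(\theta,f(\theta))$, divided by a power of $\partial_qF_\infty(\theta,f(\theta))$. All these functions are continuous on $\overline\Omega$. The last one does not vanish, because the zero is simple.
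\end{proof}

\begin{Lemma}[\bf No continuation]\label{lem:nocross}
Let $\eps$ be small enough and $e\in E'$. No function $g$, holomorphic near $e$, satisfies $g(e+i\tau)=f(e+i\tau)$ for all small $\tau\ge0$.
\end{Lemma}

\begin{proof}
Suppose that $g$ exists. The value $g(e)\in\Delta_{z(e)}$ is small and non-zero. Choose a disc $B\subset V$ centred at $e$ on which $0<|g|<1/10$, and on which $\cA(\theta,g(\theta))$ is holomorphic and bounded. The identity
\begin{equation}\label{eq:gid}
H_1(\theta,g(\theta))=\cA(\theta,g(\theta))
\end{equation}
holds on a vertical segment above $e$. Both sides are holomorphic in the upper half of $B$, so it holds there.

Choose $\alpha=\pi m/n$ in $B$, where $m$ is odd and $n\ge2$ is a power of $2$. The function $\tan(j\theta/2)$ has a pole at $\alpha$ if and only if $j$ is an odd multiple of $n$, and the residue is then $-2/j$. By~\eqref{eq:trig},
\[
|\tau\tan(j(\alpha+i\tau)/2)|\le2/j+\tau\qquad\text{for }\tau>0.
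\]
Dominated convergence thus gives
\[
\lim_{\tau\to0^+}i\tau\,H_1\big(\alpha+i\tau,g(\alpha+i\tau)\big)=-4n\sum_{\substack{h\ge1\\ h\text{ odd}}}\frac{h\,\zeta^h}{1-\zeta^h},\qquad\text{with }\zeta=g(\alpha)^n.
\]
Here $0<|\zeta|<1/10$. The term $h=1$ of the sum has modulus at least $0.9|\zeta|$, and the others add up to at most $0.1|\zeta|$ in modulus. So the limit is not zero. This contradicts the boundedness of the right-hand side of~\eqref{eq:gid}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:main}]
We first prove Theorem~\ref{thm:local} with $t_c$ in place of $\rho$. By Proposition~\ref{prop:path}, $S(t_c)\le3/2$. Suppose that $P(t,S,\ldots,S^{(d)})=0$ for $t$ just below $t_c$.

By~\eqref{eq:chart}, we can use $(\theta,q)$ as coordinates near $(t_c,S(t_c))$. Let $\cB$ be a bidisc centred at $(\theta_c,0)$, small enough for the chart and the coefficients of $P$ to be defined on it. We take $\ell_0$ large and $\eps_0,\eps$ small, so that all the graphs constructed above lie in $\cB$.

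Along a curve $q=q(\theta)$ we have $d/dt=(t_\theta+t_qq')^{-1}\,d/d\theta$. Substituting this in $P$ and clearing denominators gives a polynomial $\tilde P$ in $q',\ldots,q^{(d)}$, with coefficients holomorphic on $\cB$. It is non-zero, because a change of coordinates induces a locally invertible map on $d$-jets of curves.

The function $\theta(t)$ is analytic for $t$ just below $t_c$, and it is not constant by Lemma~\ref{lem:lin}. So some arc of the real branch is a graph over $\theta$, and this graph satisfies $\tilde P=0$. By~\eqref{eq:realhat} and the identity theorem, $\hat q$ satisfies $\tilde P=0$ on the whole of $\cW$, derivatives being taken in the local coordinate $\theta$. By Lemma~\ref{lem:limit}, each $q_N$ satisfies $\tilde P=0$ on the connected set $\cS$, and then so does the limit $q_\infty$. By Lemma~\ref{lem:smooth}, $f$ satisfies $\tilde P=0$ on $\Omega$.

Lemma~\ref{lem:cross} now applies to $f$, $\Omega$ and $E'$, and its conclusion contradicts Lemma~\ref{lem:nocross}. Hence no such $P$ exists.

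If we had $t_c<\rho$, then $P=y_0-S(t)$ would be such an equation. So $t_c=\rho$, and Theorem~\ref{thm:local} is proved. In particular $S$ is not D-algebraic, and by~\eqref{eq:SD} neither is $D$.
\end{proof}

\section{Final comments}

\paragraph{\bf The scope of the argument.}
A natural boundary does not by itself prevent a function from being D-algebraic, as the modular functions show. What is decisive here is that the limit $q_\infty$ is also smooth up to a boundary set of positive length.

After Lemma~\ref{lem:lin}, the proof uses nothing about $\cA$ except that it is holomorphic and that $A_1A_2\ne0$. The condition $A_2\ne0$ means that the angle $\theta$, and with it the exponent $\nu$, moves to first order as $t$ approaches $\rho$. This is why one of the two series $H_1$, $H_2$ is damped at each turn. It seems worth trying the same argument on other series that are defined implicitly from quadrant walks.

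\medskip
\paragraph{\bf Open questions.}
Albert and Bousquet-M\'elou conjectured that the coefficients of $Q(a,u)$ are polynomials in $a+1$ with non-negative coefficients~\cite[Conj.~10]{ABM}. We have bypassed this conjecture, and Proposition~\ref{prop:Phi} does not make it apparent. Our method also gives no information on two stacks in series, for which we have no counterpart of Proposition~\ref{prop:ABM}.

\end{document}
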